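\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}

\title[Generators of free quadratic harnesses]{Infinitesimal generators of free
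quadratic harnesses via a rank one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bryc and Weso{\l}owski for the
infinitesimal generator of a free quadratic harness, for their full range of
parameters. We show that the double commutator of the generator with
multiplication by $x$ has rank one, and we read off the generator from the range
and the kernel of this commutator.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns quadratic harnesses, a class of Markov processes whose
conditional means given the past and the future are linear, and whose conditional
variances are quadratic. They are described by five constants
$\eta,\theta,\sigma,\tau,\gamma$, see \cite{BMW07}, and are called free when
$\gamma=-\sigma\tau$, see \cite{BMW11}. Bryc and Weso{\l}owski \cite{BW15}
axiomatized the action of the transition operators on polynomials. Their main
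result, \cite[Theorem 2.5]{BW15}, computes the infinitesimal generator in the free
case. We restate it as Theorem \ref{T:main} and give a new proof.

The argument of \cite{BW15} starts from a quadratic equation for the commutator
$\bH$ of the generator with multiplication by $x$. An induction on degrees shows
that this equation has only one admissible solution. A solution is then sought in
a special form, which leads to a nonlinear recursion for the unknown coefficients,
and the recursion is summed. Weso{\l}owski and Zi\k{e}ba \cite{WZ24} solve the
same equation for $\sigma=0$, without assuming that the harness is free. They too
verify a candidate and appeal to uniqueness, their candidate being built from
auxiliary orthogonal polynomials.\footnote{As we recall it, the thesis
\cite{Zieba} extends that method to $\sigma>0$. We have not been able to consult
its text.}

Our proof needs no candidate, no uniqueness theorem for the operator equation, and
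no nonlinear recursion. It rests on one observation: in the free case the equation
says that $\bH\bV$ is a polynomial in $\bV$, for a suitable operator $\bV$. Hence
$(\bH\bV-\bV\bH)\bV=0$, and this forces $\bH\bV-\bV\bH$ to have rank one.

Several ingredients come from earlier work. The setting and Lemma \ref{L:H} are
from \cite{BW15}; we reprove what we use. The idea of taking a second commutator
with $x$ to expose a moment functional appears in \cite[Section 3]{WZ24}. Linear
substitutions in quadratic relations are familiar from the matrix ansatz for the
exclusion process \cite{DEHP}, which is linked to quadratic harnesses in
\cite{BW17}. The operator $\bL$ of Section \ref{S:proof}, and its action on
geometric series, can be found in Anshelevich \cite[Section 2]{Ans11}.

\subsection{The algebra $\calQ$}
Let $\calP$ be the space of real polynomials in $x$, and let $\calP_{\le n}$
consist of those of degree at most $n$. By $\calQ$ we denote the algebra of linear
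maps $\calP\to\calP$, with identity $\bE$. (In \cite{BW15} such a map is recorded
as the sequence of its values at $1,x,x^2,\dots$.) We use the maps
\[
\bF f=xf,\qquad \bD f=\frac{f(x)-f(0)}{x},\qquad \bD_1f=f'.
\]
Since $\bD$ lowers degrees, $\varphi(\bD)\in\calQ$ makes sense for every formal
power series $\varphi$.

\subsection{Quadratic harnesses}
The following combines Definitions 1.1 and 1.4 of \cite{BW15}.

\begin{definition}\label{D:QH}
A family $\{\bP_{s,t}\in\calQ:0\le s\le t\}$ is a \emph{quadratic harness} with
parameters $\eta,\theta,\sigma,\tau,\gamma$ if
\begin{enumerate}
\item $\bP_{s,t}$ maps each $\calP_{\le n}$ onto itself and fixes the polynomials
$1$ and $x$;
\item $\bP_{s,t}\bP_{t,u}=\bP_{s,u}$ for $0\le s\le t\le u$;
\item some $\bX\in\calQ$ satisfies
\begin{gather}
\bP_{0,t}\bF=(\bF+t\bX)\bP_{0,t},\qquad t\ge0,\label{harness}\\
\bX\bF-\gamma\bF\bX=\bE+\eta\bF+\theta\bX+\sigma\bF^2+\tau\bX^2.\label{q-harness}
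\end{gather}
\end{enumerate}
\end{definition}

\subsection{Infinitesimal generator}
Put $\bP_t=\bP_{0,t}$. By \eqref{harness} we have $\bP_tx^n=(\bF+t\bX)^n1$. So on
each $\calP_{\le n}$ the map $\bP_t$ is an invertible matrix whose entries are
polynomials in $t$. Since $\bP_{s,t}=\bP_s^{-1}\bP_t$, the \emph{infinitesimal
generator}
\begin{equation}\label{gen}
\bA_t=\lim_{\varepsilon\to0^+}\frac{\bP_{t-\varepsilon,t}-\bE}{\varepsilon}
=\lim_{\varepsilon\to0^+}\frac{\bP_{t,t+\varepsilon}-\bE}{\varepsilon}
=\bP_t^{-1}\dot{\bP}_t
\end{equation}
exists for all $t>0$. Here the dot is the derivative in $t$.

\section{The commutation equation and the main theorem}

From now on $\sigma,\tau\ge0$, and $t>0$ is fixed. We write
\[
\bH=\bA_t\bF-\bF\bA_t,\qquad \bT=\bF-t\bH,\qquad
q(x)=1+\eta x+\sigma x^2,\qquad h(x)=\frac{q(x)}{1+\sigma t}.
\]

\begin{lemma}[cf.\ {\cite[Theorem 2.1]{BW15}}]\label{L:H}
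For every quadratic harness,
\begin{equation}\label{H}
\bH\bT-\gamma\bT\bH=\bE+\eta\bT+\theta\bH+\sigma\bT^2+\tau\bH^2.
\end{equation}
Moreover, $\bA_t1=\bH1=0$ and $\bH x=h$.
\end{lemma}

\begin{proof}
The derivative of \eqref{harness} is
$\dot{\bP}_t\bF=(\bF+t\bX)\dot{\bP}_t+\bX\bP_t$. Multiply on the left by
$\bP_t^{-1}$ and use $\bP_t^{-1}(\bF+t\bX)=\bF\bP_t^{-1}$. This gives
$\bH=\bP_t^{-1}\bX\bP_t$, and then $\bT=\bP_t^{-1}\bF\bP_t$ by \eqref{harness}.
Thus \eqref{H} is \eqref{q-harness} conjugated by $\bP_t$.

As $\bP_t$ fixes $1$ and $x$, we have $\bA_t1=\bA_tx=0$, so $\bH1=0$ and
$\bT1=x$. Applying \eqref{H} to $1$ we get $\bH x=1+\eta x+\sigma(x^2-t\bH x)$,
that is, $\bH x=h$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{BW15}}]\label{T:main}
Let $\eta,\theta\in\RR$, let $\sigma,\tau\ge0$ with $\sigma\tau\ne1$, and let
$\gamma=-\sigma\tau$. A quadratic harness with these parameters has generator
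\begin{equation}\label{main}
\bA_t=\frac{1}{1+\sigma t}(\bE+\eta\bF+\sigma\bF^2)\,\bD_1\varphi_t(\bD)\bD,
\qquad t>0,
\end{equation}
where $\varphi_t$ is the unique power series with $\varphi_t(0)=1$ and
\begin{equation}\label{phi}
(z^2+\eta z+\sigma)(t+\tau)\varphi_t^2
+\big((\theta-t\eta)z-2t\sigma-\sigma\tau-1\big)\varphi_t+t\sigma+1=0.
\end{equation}
This series converges for $z$ near $0$.
\end{theorem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We first obtain \eqref{main} with $\varphi_t$ the moment series of a linear
functional $\nu$. We then derive \eqref{phi} from the kernel of $\nu$. Put
\begin{equation}\label{V}
\beta=\frac{\theta+\eta\tau}{1-\sigma\tau},\qquad
\bV=\bT-\tau\bH-\beta\bE=\bF-(t+\tau)\bH-\beta\bE.
\end{equation}

\subsection{Part I of proof: the form of the generator}

\begin{lemma}\label{L:rank}
There is a linear functional $\nu$ on $\calP$ such that $\nu(1)=1$ and
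\[
(\bH\bF-\bF\bH)f=\nu(f)\,h,\qquad \nu(\bV f)=0\qquad\text{for all }f\in\calP.
\]
\end{lemma}

\begin{proof}
Expand
\[
q(\bT-\tau\bH)=\big(\bE+\eta\bT+\sigma\bT^2-\sigma\tau\bT\bH\big)
-\eta\tau\bH-\sigma\tau\bH\bT+\sigma\tau^2\bH^2.
\]
For $\gamma=-\sigma\tau$, equation \eqref{H} says that the bracket equals
$\bH\bT-\theta\bH-\tau\bH^2$. So \eqref{H} is equivalent to
\begin{equation}\label{key}
(1-\sigma\tau)\,\bH\bV=q(\bV+\beta\bE).
\end{equation}
Thus $\bH\bV$ is a polynomial in $\bV$. We use this twice.

First, $\bH\bV$ commutes with $\bV$. By \eqref{V}, the commutator
$\bC=\bH\bF-\bF\bH$ equals $\bH\bV-\bV\bH$, so
\[
\bC\bV=(\bH\bV)\bV-\bV(\bH\bV)=0.
\]

Second, the span $\calW$ of $1,\bV1,\bV^21,\dots$ is invariant under $\bH$,
because $\bH1=0$ and $\bH\bV^{n+1}1=(\bH\bV)\bV^n1\in\calW$. It is also invariant
under $\bV$, hence under $\bF$ by \eqref{V}. As $1\in\calW$, we get $\calW=\calP$.

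Consequently every $f\in\calP$ has the form $c+\bV g$ with $c\in\RR$ and
$g\in\calP$, and then $\bC f=c\,\bC1=ch$ by Lemma \ref{L:H}. Since $h\neq0$, the
number $\nu(f)=c$ is determined by $f$ and depends linearly on it.
\end{proof}

Define $\varphi(z)=\sum_{n\ge0}\nu(x^n)z^n$ and $\bL=\varphi(\bD)\bD$, so that
\begin{equation}\label{L}
\bL x^n=\sum_{j=0}^{n-1}\nu(x^j)\,x^{n-1-j}.
\end{equation}
Then $\bL1=0$, and
\begin{equation}\label{L-comm}
\bL(xf)-x\,\bL f=\nu(f),\qquad \bD_1\bL(xf)-x\,\bD_1\bL f=\bL f.
\end{equation}
The first identity is clear from \eqref{L}, and the second is its derivative in
$x$.

A map $\bB\in\calQ$ with $\bB1=0$ is determined by its commutator with $\bF$,
since $\bB x^{n+1}=x\,\bB x^n+(\bB\bF-\bF\bB)x^n$. So Lemma \ref{L:rank} and the
first identity in \eqref{L-comm} give $\bH=h(\bF)\bL$. The definition of $\bH$ and
the second identity then give
\[
\bA_t=h(\bF)\,\bD_1\bL,
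\]
which is \eqref{main} with $\varphi$ in place of $\varphi_t$.

\subsection{Part II of proof: equation \eqref{phi}}
Let operators and $\nu$ act coefficientwise on the formal series
$e=\sum_{n\ge0}x^nz^n$. From $\bD e=ze$ we get $\bH e=z\varphi he$, and therefore
\begin{equation}\label{Ve}
\bV e=(x-\beta)e-\frac{t+\tau}{1+\sigma t}\,z\varphi\,(1+\eta x+\sigma x^2)e.
\end{equation}
Since $\bV1=x-\beta$, we have $\nu(x)=\beta$. Hence
\[
\nu(e)=\varphi,\qquad z\,\nu(xe)=\varphi-1,\qquad
z^2\nu(x^2e)=\varphi-1-\beta z.
\]
Apply $(1+\sigma t)z\,\nu$ to \eqref{Ve}. The left side vanishes by Lemma
\ref{L:rank}, so
\[
(1+\sigma t)(\varphi-1-\beta z\varphi)
=(t+\tau)\,\varphi\,\big((z^2+\eta z+\sigma)\varphi-(\eta+\sigma\beta)z-\sigma\big).
\]
This is \eqref{phi}, because
$(1+\sigma t)\beta-(t+\tau)(\eta+\sigma\beta)=\theta-t\eta$.

Finally, write \eqref{phi} as $a(z)\varphi_t^2+b(z)\varphi_t+c=0$. At $z=0$ the
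number $1$ is a root, and it is simple since $2a(0)+b(0)=\sigma\tau-1\ne0$. By the
implicit function theorem there is a solution $\psi$, analytic near $0$, with
$\psi(0)=1$. Any formal solution $\chi$ with $\chi(0)=1$ satisfies
$(\chi-\psi)\big(a(\chi+\psi)+b\big)=0$. The second factor has constant term
$\sigma\tau-1$, so $\chi=\psi$. In particular $\varphi=\psi$, and Theorem
\ref{T:main} is proved. \qed

\begin{remark}
The proof does not use the existence of the harness, but \eqref{key} also yields
it, for all parameters in Theorem \ref{T:main}. Let
\[
\bK f=\frac{q(x)}{1-\sigma\tau}\cdot\frac{f(x)-f(\beta)}{x-\beta},\qquad
\bY=\bF+\tau\bK.
\]
Then $(1-\sigma\tau)\bK(\bF-\beta\bE)=q(\bF)$. By the equivalence of \eqref{key}
and \eqref{H}, equation \eqref{H} holds with $(\bK,\bY)$ in place of $(\bH,\bT)$.
For $s\ge0$ the map $\bY+s\bK$ sends $1$ to $x$. It raises the degree of a
nonconstant polynomial by one, multiplying the leading coefficient by
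$(1+\sigma s)/(1-\sigma\tau)$. So the map $\bN_s\colon x^n\mapsto(\bY+s\bK)^n1$
preserves degrees, fixes $1$ and $x$, and satisfies $\bN_s\bF=(\bY+s\bK)\bN_s$.
Hence $\bP_{s,u}=\bN_s^{-1}\bN_u$ and $\bX=\bN_0^{-1}\bK\bN_0$ satisfy Definition
\ref{D:QH}.
\end{remark}

\section{Integral representation}

Integral formulas for generators of various quadratic harnesses appear in
\cite{Ans13,Bryc10,BW14,WZ24}. For the free ones, \cite[Theorem 4.1]{BW15} gives
such a formula by solving \eqref{phi} and matching the result with a
Cauchy--Stieltjes transform computed by Saitoh and Yoshida \cite{SY01}. Equation
\eqref{key} gives a more direct route, because the polynomials $\bV^n1$ turn out
to be orthogonal for $\nu$.

We use Favard's theorem in the following form, see \cite{Chihara}. Let
$p_{-1}=0$, $p_0=1$ and $xp_n=p_{n+1}+b_np_n+\lambda_np_{n-1}$ for $n\ge0$, where
$(b_n)$ and $(\lambda_n)$ are bounded real sequences and $\lambda_n>0$ for
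$n\ge1$. Then the $p_n$ are orthogonal with respect to a compactly supported
probability measure.

Let $\alpha=\eta+\sigma\beta=(\eta+\theta\sigma)/(1-\sigma\tau)$, so that
$q(\beta)=1+\alpha\beta$.

\begin{theorem}[{\cite[Theorem 4.1]{BW15}}]
In the setting of Theorem \ref{T:main}, suppose that $\sigma\tau<1$ and
$1+\alpha\beta>0$. Then the coefficients of $\varphi_t$ are the moments of a
unique probability measure $\nu_t$, and for $f\in\calP$,
\begin{equation}\label{int}
\bA_tf(x)=\frac{1+\eta x+\sigma x^2}{1+\sigma t}
\int\frac{\partial}{\partial x}\left(\frac{f(y)-f(x)}{y-x}\right)\nu_t(dy).
\end{equation}
\end{theorem}

\begin{proof}
Put $\kappa=(t+\tau)/(1-\sigma\tau)>0$ and $\rho=1+\sigma\kappa>0$. By \eqref{V}
and \eqref{key},
\[
\bF\bV=\bV^2+\beta\bV+\kappa\,q(\bV+\beta\bE)
=\rho\bV^2+\big(\beta+\kappa q'(\beta)\big)\bV+\kappa q(\beta)\bE.
\]
Apply this to $\bV^{n-1}1$ and recall that $\bV1=x-\beta$. We see that $p_0=1$ and
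$p_n=\rho^{n-1}\bV^n1$, $n\ge1$, satisfy the recurrence in Favard's theorem with
\[
b_0=\beta,\quad b_n=\beta+\kappa q'(\beta)\ \ (n\ge1),\qquad
\lambda_1=\kappa q(\beta),\quad\lambda_n=\rho\kappa q(\beta)\ \ (n\ge2).
\]
Let $\nu_t$ be their orthogonality measure. Both $\nu$ and integration against
$\nu_t$ send $p_0$ to $1$ and the other $p_n$ to $0$, so they agree on $\calP$.
Having compact support, $\nu_t$ is determined by its moments. Now \eqref{L} reads
\[
\bL f(x)=\int\frac{f(y)-f(x)}{y-x}\,\nu_t(dy),
\]
and $\bA_t=h(\bF)\bD_1\bL$ is \eqref{int}.
\end{proof}

\end{document}
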